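# Minimax Regret in Multi-Dimensional Contract Design: Two Actions Are as Hard as Arbitrarily Many

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal repeatedly offers outcome-dependent payments to agents whose actions are hidden, and observes only the realized outcomes. For binary actions with public outcome distributions and a scalar private cost, the optimal regret is known to be $\Theta(T^{2/3})$. We solve the general problem, in which each agent's actions, costs and outcome distributions are all private.

If the possible outcome distributions lie in a known affine space of dimension $d$, the minimax regret is $\widetilde\Theta(T^{(d+1)/(d+2)})$. The upper bound holds for adversarial types and does not depend on the number of actions or on the number of outcomes $m$. The lower bound needs only i.i.d. agents with two actions each. In particular, without prior knowledge the regret for binary actions is $\widetilde\Theta(T^{m/(m+1)})$, the same as for arbitrarily many actions.

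We then consider binary actions and large $m$. When effort is productive, $m^{\widetilde\Theta(1/\epsilon)}$ rounds are necessary and sufficient for average regret $\epsilon$. Without this condition, constant accuracy requires $e^{\Omega(m)}$ rounds, even on instances of polynomial description size.

## 1 Introduction

In a hidden-action principal-agent problem, an agent chooses among costly actions, each of which induces a distribution over outcomes. The principal sees only the outcome and can steer the agent only through a *contract*, which assigns a payment to every outcome. In the online version of Ho et al. [13], a new agent of unknown type arrives in each of $T$ rounds, and the principal competes with the best fixed contract.

Two very different rates are known. With $m$ outcomes and unrestricted i.i.d. types, the optimal regret is $\widetilde\Theta(T^{m/(m+1)})$ for fixed $m$, as shown by Ai et al. [1] following Zhu et al. [23]. The hard instances behind this rate use a number of actions that is exponential in $m$ and grows with $T$. At the other end, Poiani et al. [21] obtain $\Theta(T^{2/3})$ for every $m$, even against adversarial types. They assume that agents have two actions, that both outcome distributions are public, and that only a scalar cost is private.

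Which of these restrictions makes learning easy? The number of actions has been the main candidate. Zhu et al. point out that their lower bound leaves room for polynomial sample complexity with few actions, and Bacchiocchi et al. [3] obtain it for a single fixed agent. However, consider a labeling platform on which every worker either works or shirks. Workers differ in their costs, and also in the kinds of errors they make. The principal then faces two actions per agent but a multi-dimensional type, and neither [3] nor [21] applies.

### 1.1 Our Results and Techniques

**Main Results.** Let $d$ be the dimension of a known affine space containing the agents' outcome distributions. One can always take $d=m-1$. We show that the minimax regret is $\widetilde\Theta(T^{(d+1)/(d+2)})$ (Section 3). This holds for every bound $n\ge2$ on the number of actions per agent, and for both stochastic and adversarial types.

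For $d\ge\log T$ this rate is nearly linear, and the relevant question becomes how many rounds are needed for average regret $\epsilon$. For binary actions with productive effort, the answer is $m^{\widetilde\Theta(1/\epsilon)}$. For general binary actions, at least $e^{\Omega(m)}$ rounds are needed already for constant $\epsilon$ (Section 4).

**Key Features of Our Bounds.** The lower bound answers the question of Zhu et al. negatively in their model with heterogeneous agents. Restricting each agent to the null action and one costly action does not improve the exponent at all.

The upper bound contains the rate of [21] as the case $d=1$, up to a logarithm. For $d=m-1$ it extends the rate of [1] from i.i.d. to adversarial types. With $n$ public outcome distributions and arbitrary private costs we have $d\le n-1$, so the regret is $\widetilde O(T^{n/(n+1)})$ for every $m$. This is an outcome-independent guarantee beyond binary actions, of the kind asked for in [21].

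Our guarantees are statistical. We make no claim of computational efficiency.

**Techniques.**

- For the upper bound, we describe a contract by its $d$ expected payment gaps. The cheapest way of implementing given gaps is convex but can be arbitrarily steep. We explore by inverting a monotone map that includes a penalty for this cost. A Jacobian comparison shows that all the resulting exploration distributions lie below one measure of mass roughly $\epsilon^{-d}$. That mass replaces the number of arms in an information-theoretic analysis.
- For the lower bound, we hide a good contract in the phases of small oscillations of the cost distributions, using a different frequency vector for each group of agents. The oscillations add up at the hidden contract. At any fixed contract they are orthogonal as functions of the hidden one.
- For productive effort, we replace the agent's response by a polynomial of degree $\widetilde O(1/\epsilon)$ and estimate this polynomial without bias from outcomes alone. The exponential lower bound uses different populations whose aggregate behavior is identical outside a tiny set of contracts.

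### 1.2 Related Work

**Typed Agents.** Single-dimensional types were introduced by Alon et al. [2]. Bernasconi et al. [5] obtain regret $\widetilde O(\mathrm{poly}(n,m)T^{3/4})$ when such types have bounded density. Poiani et al. [21] remove the density assumption for binary actions. We use a $d$-dimensional version of their reduction to payment gaps.

**Online Contract Design.** The closest work is Ai et al. [1]. From it we take the idea of indexing exploration by the sum of a contract and its response, which is Minty's parametrization [19] of a monotone map. Their algorithm runs stochastic approximation from each point of a grid. It relies on a stationary population and on a Lipschitz implementation cost, and neither is available here. Their lower bound uses a single type with many actions. Bollini et al. [7] prove negative results for Stackelberg games with unknown follower types.

**Additional Assumptions and Other Feedback Models.** Chen et al. [9] learn contracts with polynomially many samples under stochastic dominance and diminishing returns. Dütting et al. [11] obtain polynomial sample complexity when the types themselves are observed.

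**Tools.** We use the robustification of Dütting et al. [12] and the information-theoretic analysis of Russo and Van Roy [22], transferred to adversarial problems by minimax duality as in [8, 17]. The first lower bound starts from an equal-revenue distribution [16]. Its use of oscillations is related to ridge-function representations [4] and statistical-query lower bounds [6]. Polynomial surrogates for halfspaces come from learning theory [10, 15], and recovering moments by sweeping one coordinate resembles the special-regressor method [18]. Hiding a small profitable region is also the idea behind the Stackelberg lower bound of [20].

## 2 Preliminaries

There is a set $\Omega$ of $m$ outcomes with known rewards $r\in[0,1]^m$. A *type* $\theta$ is a finite set of actions. Action $a$ has an outcome distribution $F_a\in\Delta(\Omega)$ and a cost $c_a\in[0,1]$, and some action has cost zero.

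Given a contract $p\in[0,1]^m$, the agent maximizes $F_a\cdot p-c_a$. Ties are broken in favor of the principal and then by a fixed order. Let $F_\theta(p)$ be the outcome distribution of the chosen action. The principal's utility is
$$U(p,\theta)=F_\theta(p)\cdot(r-p).$$
A type is *binary* if it has two actions: work ($a_1$), with cost $c$, and shirk ($a_2$), with cost zero.

An *environment* consists of $r$ and an affine subspace $\mathcal F\subseteq\{x:\sum_\omega x_\omega=1\}$ that contains every $F_a$ of every type. Its *dimension* is $d=\dim\mathcal F\ge1$. The principal knows the environment and nothing else. For $d=m-1$, the space $\mathcal F$ carries no information.

**Online Setting.** A sequence $\theta_1,\dots,\theta_T$ is fixed in advance, with $T\ge2$. In round $t$ the principal posts $p_t\in[0,1]^m$ and observes only $\omega_t\sim F_{\theta_t}(p_t)$. The regret is
$$R_T=\sup_{\theta_1,\dots,\theta_T}\ \sup_{p\in[0,1]^m}\ \sum_{t=1}^T U(p,\theta_t)-\mathbb E\sum_{t=1}^T U(p_t,\theta_t).$$
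Our lower bounds draw types i.i.d. from a *population*. They bound the regret $T\sup_p\mathbb E\,U(p,\theta)-\mathbb E\sum_tU(p_t,\theta_t)$, which is at most $R_T$.

We write $\|\cdot\|$ for the Euclidean norm, $B(x,\epsilon)$ for a Euclidean ball, and $x_+=\max\{x,0\}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

## 3 Arbitrary Types: $\widetilde\Theta(T^{(d+1)/(d+2)})$ is Tight

### 3.1 The Adversarial Upper Bound

**Theorem 1.** *For every environment of dimension $d$, there is an algorithm with*
$$R_T=O\big(d\;T^{\frac{d+1}{d+2}}(\log T)^{\frac1{d+2}}\big).$$

We outline the argument here. The full proof is in Appendix A.

#### 3.1.1 The $d$-Dimensional Problem

Write the distributions in $\mathcal F$ as $F_0+Mg$ with $g\in\mathbb R^d$. The agent's choice depends on $p$ only through the payment gaps $\lambda=M^\top p$. The coordinate $g_\theta(\lambda)$ of the chosen action is a subgradient of a convex function. Let $f(\lambda)$ be the least value of $F_0\cdot p$ among contracts with gaps $\lambda$. Up to a negligible smoothing error, the principal's utility is
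$$F_0\cdot r-f(\lambda)+g_\theta(\lambda)\cdot(M^\top r-\lambda).$$
Neither $f$ nor $g_\theta$ is $O(1)$-Lipschitz.

#### 3.1.2 Exploration without a Grid

Let $\bar g$ be the learner's current estimate of the response. Suppose it wants to test the hypothesis that the true response is $g$ and the best gap vector is $q$. It draws $z$ within $\epsilon$ of $q+g(q)$ and a budget $b$ slightly above $f(q)$. It then plays the unique solution $\lambda$ of
$$\lambda+\bar g(\lambda)+(f(\lambda)-b)_+\nabla f(\lambda)=z .$$
Monotonicity shows that either $\lambda$ is predicted to earn almost what the hypothesis promises, or $g(\lambda)$ and $\bar g(\lambda)$ differ noticeably.

The pair $(z,b)$ has $d+1$ coordinates, so a grid on these pairs would lose one dimension. However, each $\lambda$ arises from a whole curve of pairs, and the Jacobian is monotone along that curve. This recovers the lost dimension (Lemma 3).

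#### 3.1.3 Putting Everything Together

By minimax duality we may assume a known prior on type sequences. The learner samples $q$ from the posterior of the best gap vector and explores as above. Up to logarithms and factors depending on $d$, the regret is $\epsilon T+\sqrt{T\epsilon^{-d}}$. Balancing the two terms gives the theorem.

### 3.2 A Matching Lower Bound with Binary Actions

**Theorem 2.** *Let $d,k\ge1$ be integers, $\Omega=\{0,\dots,d\}$ and $r=(0,1,\dots,1)$. If*
$$T\le\frac{k^2}{d}\binom{d+k}{d},$$
*then every algorithm has regret at least $T/(280k)$ on some population of binary types. Consequently, for all $d$ and $T$, every algorithm has regret*
$$\Omega\Big(T^{\frac{d+1}{d+2}}\big/\min\{d,\log T\}\Big)$$
*on some such population. Both statements hold even if the algorithm may post arbitrarily large payments.*

In the hard populations, shirking always gives outcome $0$, the law of $F_{a_1}$ is public, and the cost has conditional density at most $5$. The only unknown is how the cost depends on $F_{a_1}$.

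A binary type switches action along an entire hyperplane of contracts, so it cannot by itself create a local improvement in utility. The construction instead superposes $\binom{d+k}{d}-1$ perturbations that reinforce one another at the hidden contract. The proof is in Appendix B.

**Corollary.** *Let $d\ge1$, $m\ge d+1$ and $n\ge2$. Over environments of dimension $d$ with $m$ outcomes and at most $n$ actions per type, the minimax regret lies between $\Omega(T^{\frac{d+1}{d+2}}/\log T)$ and $O(T^{\frac{d+1}{d+2}}\log T)$. This holds for both stochastic and adversarial types.*

*Proof.* For the lower bound, add unused outcomes in Theorem 2. For the upper bound, use Theorem 1 when $d\le\log T$, where $d(\log T)^{1/(d+2)}=O(\log T)$. When $d>\log T$, we have $R_T\le 2T\le2e\,T^{(d+1)/(d+2)}$. ∎

## 4 Improved Rates with Many Outcomes

In this section all types are binary and the principal has no information about $\mathcal F$. Theorem 1 then needs a number of rounds exponential in $m$ to reach even constant accuracy. We ask when this can be avoided.

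### 4.1 $m^{\widetilde\Theta(1/\epsilon)}$ Rounds for Productive Effort

A binary type is *$\kappa$-productive* if $w=F_{a_1}-F_{a_2}$ satisfies
$$w\cdot r\ \ge\ \max\{c,\ \kappa\|w\|_1\}.$$
In words, work is socially efficient, and it raises the expected reward in proportion to how much it changes the outcome distribution. We take $r\in[0,1/2]^m$, so that the payment cap is at least twice the largest reward.

**Theorem 3.** *Let $\kappa\in(0,1/4]$ and $\epsilon\in(0,1/2]$.*

1. *For every $r\in[0,1/2]^m$, there is an algorithm with regret at most $\epsilon T$ on every sequence of $\kappa$-productive types, whenever*
$$T\ge\Big(\frac m{\kappa\epsilon}\Big)^{O\left(\frac{\log(1/\epsilon)}{\kappa\epsilon}\right)}.$$
2. *There are constants $c_0,\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$, $m\ge\epsilon^{-2}$, $T\le m^{c_0/\epsilon}$ and $r=(0,\frac12,\dots,\frac12)$, then every algorithm has regret above $\epsilon T$ on some population of $\frac14$-productive types.*

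For fixed $\epsilon$ and $\kappa$, the number of rounds is therefore polynomial in $m$, even if every agent has different, unknown outcome distributions. For fixed $\kappa$, the degree of this polynomial is optimal up to a factor $O(\log(1/\epsilon))$.

**Outline.** Every productive type switches from shirking to working along any line of contracts close to the line through $0$ and $r$. A random contract on such a line gives an unbiased estimate of any chosen polynomial of the switching point. Interpolation extends these estimates to all contracts, and we pass them to exponential weights. The proof is in Appendix C.

### 4.2 $e^{\Omega(m)}$ Rounds are Unavoidable in General

**Theorem 4.** *Let $m=D+1$ with $D$ even, let $r=(0,1,\dots,1)$, and let $T\le\frac12e^{D/64}$. Every algorithm has regret at least $T/2000$ on some population of binary types. The population has fewer than $3m$ distinct pairs $(F_{a_1},F_{a_2})$. For each pair, the cost distribution is a uniform distribution, a point mass, or a mixture of the two.*

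In these populations, the costly action of some agents changes the outcome distribution without benefiting the principal. The proof is in Appendix D.

## 5 Future Work

The algorithm of Theorem 1 is obtained by duality, and it would be useful to have one that runs in polynomial time for fixed $d$. Our lower bound is a worst case over environments of dimension $d$, so particular families of types may admit better exponents. It also remains to remove the logarithmic gaps in Theorems 1 and 3.

## A Proof of Theorem 1

### A.1 A smooth $d$-dimensional problem

Fix a distribution $F_0\in\mathcal F$. By John's ellipsoid theorem, there is a linear bijection $M:\mathbb R^d\to\mathcal F-F_0$ with
$$\|g\|\le\|Mg\|_1\le\sqrt d\,\|g\|. \tag{1}$$
Call $g$ the *coordinate* of $F_0+Mg$. Coordinates of probability distributions have norm at most $2$ and pairwise distances at most $2$.

Let $\Lambda=M^\top[0,1]^m$. The entries of $Mg$ sum to zero, so the support function of $\Lambda$ is $\frac12\|Mg\|_1$. Hence
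$$B(0,\tfrac12)\subseteq\Lambda\subseteq B(0,\tfrac12\sqrt d). \tag{2}$$

For a type $\theta$ whose actions have coordinates $g_a$, define the convex function $u_\theta(\lambda)=\max_a(g_a\cdot\lambda-c_a)$. The coordinate of any best response to $p$ is a subgradient of $u_\theta$ at $M^\top p$.

Set $\delta=1/(dT^2)$, $L=10/\delta$ and $\rho=(1-\delta)M^\top r$, and let
$$f_0(\lambda)=\min_{p\in[0,1-\delta]^m}\big\{F_0\cdot p+L\|\lambda-M^\top p\|\big\}.$$
This function is nonnegative, convex and $L$-Lipschitz on $\mathbb R^d$. Let $\xi$ have a smooth density supported in $B(0,\delta/L)$, and define
$$f(\lambda)=\mathbb E f_0(\lambda+\xi),\qquad g_\theta(\lambda)=\mathbb E\,\nabla u_\theta(\lambda+\xi).$$
Then $f$ is smooth, convex and nonnegative. Moreover $|f-f_0|\le\delta$, so $f\le1$ on $(1-\delta)\Lambda$. In particular $f(\rho)\le1$.

Let $\mathcal G$ be the set of finite convex combinations of the maps $g_\theta$. Each $g\in\mathcal G$ is the gradient of a smooth convex function, and its values are coordinates of probability distributions. Put
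$$v_g(\lambda)=F_0\cdot r-f(\lambda)+g(\lambda)\cdot(\rho-\lambda),\qquad v_\theta=v_{g_\theta},$$
and let $\mathcal X=\{\lambda:\|\lambda\|\le4\sqrt d,\ f(\lambda)\le4\}$.

**Lemma 1 (From gaps to contracts).** *For each $\lambda\in\mathcal X$ there is a random contract in $[0,1]^m$ such that, against every type $\theta$, the outcome has law $F_0+Mg_\theta(\lambda)$ and the expected utility is at least $v_\theta(\lambda)-4\delta\sqrt d$.*

*Proof.* Let $\lambda'=\lambda+\xi$, so that $f_0(\lambda')\le f(\lambda)+2\delta\le5$. Let $p$ attain the minimum defining $f_0(\lambda')$, and let $e=\lambda'-M^\top p$. Then $\|e\|\le5/L=\delta/2$. By (2), some $p'\in[0,2\|e\|]^m$ has $M^\top p'=e$. Thus $\pi=p+p'$ satisfies
$$\pi\in[0,1]^m,\qquad M^\top\pi=\lambda',\qquad F_0\cdot\pi\le f_0(\lambda').$$
Post the contract of least norm with these three properties, which is a measurable choice.

Almost surely $u_\theta$ is differentiable at $\lambda'$, and then the response has coordinate $\nabla u_\theta(\lambda')$. This gives the outcome law. The utility is
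$$F_0\cdot(r-\pi)+\nabla u_\theta(\lambda')\cdot(M^\top r-\lambda').$$
Here $F_0\cdot\pi\le f(\lambda)+2\delta$, and $M^\top r-\lambda'$ is within $\delta\sqrt d$ of $\rho-\lambda$. Taking expectations proves the claim. ∎

Let $Q\subseteq(1-\delta)\Lambda$ be a $(\delta/L)$-net of $(1-\delta)\Lambda$. By the usual volume bound, we may assume
$$\log|Q|\le H:=d\log(11\sqrt d/\delta^2)=O(d\log(dT)).$$

**Lemma 2 (From contracts to gaps).** *For every $p\in[0,1]^m$ there is $q\in Q$ such that $v_\theta(q)\ge U(p,\theta)-9/T$ for all $\theta$.*

*Proof.* Let $\alpha=1/T$, $p_\alpha=p+\alpha(r-p)$ and $x=M^\top(r-p)$. Choose $q\in Q$ within $\delta/L$ of $(1-\delta)M^\top p_\alpha$. Then $f(q)\le F_0\cdot p_\alpha+2\delta$, and $\rho-q$ is within $2\delta\sqrt d$ of $(1-\alpha)x$. Also $q+\xi-M^\top p=\alpha x+e$ for some $e$ with $\|e\|\le\delta\sqrt d$.

Let $g^\circ$ be the coordinate of the response of $\theta$ to $p$. Monotonicity of subgradients gives
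$$(\nabla u_\theta(q+\xi)-g^\circ)\cdot(\alpha x+e)\ge0.$$
Averaging over $\xi$ yields $g_\theta(q)\cdot x\ge g^\circ\cdot x-2\delta\sqrt d/\alpha$. Since $U(p,\theta)=F_0\cdot(r-p)+g^\circ\cdot x$, we obtain
$$v_\theta(q)\ge(1-\alpha)U(p,\theta)-6\delta\sqrt d-2\delta\sqrt d/\alpha\ge U(p,\theta)-9/T.\qquad∎$$

### A.2 The exploration lemma

**Lemma 3 (Dominated exploration).** *Let $\epsilon\in(0,1]$ and $\bar g\in\mathcal G$. There is a function $\Phi:\mathbb R^d\to[0,\infty)$ with*
$$\int\Phi\le K:=13\,(14\sqrt d/\epsilon)^d$$
*and the following property. For every $q\in Q$ and $g\in\mathcal G$, there is a probability density $\nu\le\Phi$, supported in $\mathcal X$, such that for $\nu$-almost every $\lambda$,*
$$v_g(q)-v_{\bar g}(\lambda)\le14\sqrt d\,\big(\|g(\lambda)-\bar g(\lambda)\|+\epsilon\big). \tag{3}$$

*Proof.* **Construction.** For $b\in\mathbb R$, let
$$Z_b(\lambda)=\lambda+\bar g(\lambda)+(f(\lambda)-b)_+\nabla f(\lambda).$$
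The last term is the gradient of the convex function $\frac12(f-b)_+^2$. So $Z_b$ is the gradient of a strongly convex $C^1$ function, and hence a bijection of $\mathbb R^d$.

It follows that $\Psi(\lambda,b)=(Z_b(\lambda),b)$ is a locally Lipschitz bijection of $\mathbb R^{d+1}$, to which the change-of-variables formula applies. Off the null set $\{b=f(\lambda)\}$, its Jacobian determinant is $J(\lambda,f(\lambda)-b)$, where
$$J(\lambda,\tau)=\det\big(I+\nabla\bar g(\lambda)+\tau_+\nabla^2f(\lambda)+\mathbf 1\{\tau>0\}\nabla f(\lambda)\nabla f(\lambda)^\top\big).$$
All four matrices are symmetric and positive semidefinite. Thus $J(\lambda,\tau)$ is positive, nondecreasing in $\tau$, and constant for $\tau\le0$.

Draw $(z,b)$ uniformly from
$$\mathcal C=B(q+g(q),\epsilon)\times[f(q),f(q)+\epsilon],$$
and let $\nu$ be the law of $\lambda=Z_b^{-1}(z)$. Writing $V$ for the volume of $B(0,\epsilon)$, its density is
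$$\nu(\lambda)=\frac1{\epsilon V}\int J(\lambda,\tau)\,\mathbf 1\{\Psi(\lambda,f(\lambda)-\tau)\in\mathcal C\}\,d\tau. \tag{4}$$

**Localization.** Fix $(z,b)\in\mathcal C$ and the corresponding $\lambda$. Let
$$e=z-q-g(q),\quad s=(f(\lambda)-b)_+,\quad S=\|\lambda-q\|,\quad D=\|g(\lambda)-\bar g(\lambda)\|\le2.$$
The equation $Z_b(\lambda)=z$ reads
$$(\lambda-q)+(\bar g(\lambda)-g(q))+s\nabla f(\lambda)=e. \tag{5}$$
Take its inner product with $\lambda-q$. Monotonicity of $g$ gives $(\bar g(\lambda)-g(q))\cdot(\lambda-q)\ge-DS$. Convexity of $f$ and $b\ge f(q)$ give $s\nabla f(\lambda)\cdot(\lambda-q)\ge s(f(\lambda)-f(q))\ge s^2$. Hence $S^2+s^2\le(D+\epsilon)S$. Together with (5), this implies
$$S\le D+\epsilon\le3,\qquad s\le\tfrac12(D+\epsilon)\le\tfrac32,\qquad s\|\nabla f(\lambda)\|\le S+2+\epsilon\le6. \tag{6}$$
In particular $\|\lambda\|\le4\sqrt d$ and $f(\lambda)\le f(q)+\epsilon+s\le4$, so $\lambda\in\mathcal X$.

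**Utility.** Eliminating $\bar g(\lambda)$ by (5), we get
$$v_g(q)-v_{\bar g}(\lambda)=\big(f(\lambda)-f(q)\big)+g(q)\cdot(\lambda-q)+(\lambda-q-e)\cdot(\rho-\lambda)+s\nabla f(\lambda)\cdot(\rho-\lambda).$$
The first three terms are at most $\epsilon+s$, $2S$ and $5\sqrt d\,(S+\epsilon)$, respectively. By convexity, the last is at most $s(f(\rho)-f(\lambda))\le s$. Now (6) gives (3).

**Domination.** Fix $\lambda\in\mathcal X$ and let $\ell=\ell(\lambda)=\max\{1,\|\nabla f(\lambda)\|\}$. Call $\tau$ *active* if the indicator in (4) equals one. The constraint on $b$ confines the active values to an interval of length $\epsilon$. So the nonpositive active values contribute at most
$$\epsilon J(\lambda,0)=\epsilon\int_{-1}^0J(\lambda,\tau)\,d\tau$$
to the integral in (4).

For $\tau>0$, the point $Z_{f(\lambda)-\tau}(\lambda)$ moves along a line at speed $\|\nabla f(\lambda)\|$, and for active $\tau$ it lies in a ball of radius $\epsilon$. So the positive active values have measure at most $2\epsilon/\ell$. By (6), they are all at most $6/\ell$. Since $J$ is nondecreasing in $\tau$, they contribute at most
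$$\frac{2\epsilon}\ell J(\lambda,6/\ell)\le\epsilon\int_{6/\ell}^{8/\ell}J(\lambda,\tau)\,d\tau.$$
Therefore
$$\nu(\lambda)\le\Phi(\lambda):=\frac{\mathbf 1\{\lambda\in\mathcal X\}}V\int_{-1}^{8/\ell(\lambda)}J(\lambda,\tau)\,d\tau,$$
and $\Phi$ does not depend on $q$ or $g$.

By change of variables, $V\int\Phi$ is the volume of the image under $\Psi$ of
$$\{(\lambda,b):\lambda\in\mathcal X,\ -1\le f(\lambda)-b\le8/\ell(\lambda)\}.$$
On this set, $\|Z_b(\lambda)\|\le4\sqrt d+2+8\le14\sqrt d$ and $b\in[-8,5]$. Hence $\int\Phi\le K$. ∎

### A.3 Combining the results

The maps $g$ and $v_g$, for $g\in\mathcal G$, have a common finite Lipschitz constant on the compact set $\mathcal X$. So there is a finite set $\mathcal X_0\subseteq\mathcal X$ and a measurable rounding $\lambda\mapsto[\lambda]\in\mathcal X_0$ that changes each of them by at most $\delta$.

Consider the game in which the learner picks $\lambda_t\in\mathcal X_0$, observes $\omega_t\sim F_0+Mg_{\theta_t}(\lambda_t)$, and has regret
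$$\max_{q\in Q}\sum_tv_{\theta_t}(q)-\sum_tv_{\theta_t}(\lambda_t).$$
By Lemmas 1 and 2, a policy for this game gives a contract algorithm whose regret is larger by at most $O(1)$.

The game has bounded payoffs and finitely many deterministic policies. By the minimax theorem, its minimax regret therefore equals the supremum of the optimal Bayesian regret over finitely supported priors on $(\theta_1,\dots,\theta_T)$. Fix such a prior, and let $q^\star$ be the random maximizer above.

Condition on the history before round $t$. Let $\mu$ be the conditional law of $q^\star$. For $q$ in its support, define
$$g^q=\mathbb E[g_{\theta_t}\mid\text{history},\ q^\star=q],\qquad \bar g=\sum_q\mu(q)g^q.$$
These maps belong to $\mathcal G$. Let $\nu_q\le\Phi$ be the density that Lemma 3 gives for $\bar g$ and $(q,g^q)$. The learner draws $\lambda$ from $\bar\nu=\sum_q\mu(q)\nu_q$ and plays $\lambda_t=[\lambda]$.

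Put $D_q(\lambda)=\|g^q([\lambda])-\bar g([\lambda])\|$. The function $v_g$ is affine in $g$, and the draw is conditionally independent of the types. By (3), the conditional expected regret in round $t$ is
$$\sum_q\mu(q)\int\nu_q(\lambda)\big(v_{g^q}(q)-v_{\bar g}([\lambda])\big)\,d\lambda\ \le\ \delta+14\sqrt d\,\Big(\epsilon+2\delta+\sum_q\mu(q)\int\nu_qD_q\Big).$$

Let $I_t$ be the mutual information between $q^\star$ and $(\lambda_t,\omega_t)$ under this conditioning. By Pinsker's inequality and (1),
$$I_t=\sum_q\mu(q)\int\bar\nu(\lambda)\,\mathrm{KL}\big(F_0+Mg^q([\lambda])\,\big\|\,F_0+M\bar g([\lambda])\big)\,d\lambda\ \ge\ \frac12\sum_q\mu(q)\int\bar\nu D_q^2.$$
Since $\sum_q\mu(q)\nu_q^2\le\Phi\bar\nu$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_q\mu(q)\int\nu_qD_q\Big)^2\le\Big(\int_{\bar\nu>0}\frac{\sum_q\mu(q)\nu_q^2}{\bar\nu}\Big)\cdot2I_t\le2KI_t.$$
The chain rule gives $\sum_t\mathbb EI_t\le\log|Q|\le H$. Summing over rounds,
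$$R_T\le14\sqrt d\,\big(\epsilon T+\sqrt{2KTH}\big)+O(1).$$

Choose $\epsilon=14\sqrt d\,(H/T)^{1/(d+2)}$. If $\epsilon\le1$, this gives $R_T=O\big(dT(H/T)^{1/(d+2)}\big)$. If $\epsilon>1$, the same bound follows from $R_T\le2T$. Finally, $H^{1/(d+2)}=O((\log T)^{1/(d+2)})$. ∎

## B Proof of Theorem 2

### B.1 Construction

Let $G$ be the distribution function on $[0,\frac34]$ given by
$$G(s)=\frac{4s}3\ \text{ on }[0,\tfrac14],\qquad G(s)=\frac1{4(1-s)}\ \text{ on }[\tfrac14,\tfrac34].$$
Its density lies in $[\frac49,4]$ on $[0,\frac34]$. Also $(1-s)G(s)\le\frac14$ for all $s\in\mathbb R$, with equality on $[\frac14,\frac34]$.

Let $\chi$ equal $1$ on $[\frac14,\frac12]$, vanish outside $(0,\frac34)$, and be linear on the two remaining intervals. Checking each piece gives
$$\chi\le3\min\{G,\,1-G\}. \tag{7}$$

Let $\mathcal J=\{j\in\mathbb Z_{\ge0}^d:1\le\|j\|_1\le k\}$, let $N=|\mathcal J|=\binom{d+k}d-1$, and let $\eta=1/(70k)$. For $y\in[\frac14,\frac12]^d$, population $\mathfrak I_y$ generates a type as follows.

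- Draw $j$ uniformly from $\mathcal J$.
- Shirking gives outcome $0$. Working gives outcome $i\ge1$ with probability $j_i/\|j\|_1$.
- The cost of working has distribution function
$$G_{j,y}(s)=G(s)+\eta\,\chi(s)\cos\big(8\pi(\|j\|_1s-j\cdot y)\big).$$

The perturbation is continuous, vanishes outside $(0,\frac34)$, and has slope at most $\eta(4+8\pi k)\le\frac37<\frac49$ in absolute value. So $G_{j,y}$ is a distribution function with density at most $5$. The base population $\mathfrak I_0$ uses $G$ for every $j$.

Fix any contract $p\in\mathbb R^{d+1}_{\ge0}$, and put
$$s_j=\frac{\sum_{i\ge1}j_ip_i}{\|j\|_1}-p_0,\qquad \phi_j(y)=\cos\big(8\pi(\|j\|_1s_j-j\cdot y)\big).$$
An agent with index $j$ works with probability $G_{j,y}(s_j)$. The expected utility under $\mathfrak I_y$ is therefore $U_0(p)+\eta\Delta_y(p)$, where
$$U_0(p)=\frac1N\sum_j(1-s_j)G(s_j)-p_0\le\frac14,\qquad\Delta_y(p)=\frac1N\sum_j(1-s_j)\chi(s_j)\phi_j(y)\in[-1,1].$$
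At the contract $p=(0,y)$, every $s_j$ lies in $[\frac14,\frac12]$ and every $\phi_j(y)$ equals $1$. Hence the optimal utility under $\mathfrak I_y$ is at least $\frac14+\frac\eta2$.

Now let $y$ be uniform on $[\frac14,\frac12]^d$, with $p$ fixed. Each $8\pi y_i$ is uniform modulo $2\pi$. Moreover $j\ne0$, and $j\pm j'\ne0$ for distinct $j,j'\in\mathcal J$. Thus
$$\mathbb E_y\phi_j(y)=0,\qquad\mathbb E_y\,\phi_j(y)\phi_{j'}(y)=\tfrac12\mathbf 1\{j=j'\}. \tag{8}$$

### B.2 Information and regret

**Lemma 4 (Information per round).** *Fix $p$, and let $P_0$ and $P_y$ be the outcome laws under $\mathfrak I_0$ and $\mathfrak I_y$. Then $\mathbb E_y\mathrm{KL}(P_0\|P_y)\le3(d+1)\eta^2/N$.*

*Proof.* Let $b_{j,0}=-\chi(s_j)$, and let $b_{j,i}=\chi(s_j)j_i/\|j\|_1$ for $i\ge1$. Then
$$P_y(i)-P_0(i)=\frac\eta N\sum_jb_{j,i}\phi_j(y).$$
We have $|b_{j,i}|\le1$, and (7) gives $\frac1N\sum_j|b_{j,i}|\le3P_0(i)$. It follows that $P_y(i)\ge P_0(i)/2$, and that $P_y(i)=0$ whenever $P_0(i)=0$. By (8),
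$$\mathbb E_y(P_y(i)-P_0(i))^2=\frac{\eta^2}{2N^2}\sum_jb_{j,i}^2\le\frac{3\eta^2P_0(i)}{2N}.$$
The claim now follows from $\mathrm{KL}(P_0\|P_y)\le\sum_i(P_y(i)-P_0(i))^2/P_y(i)$. ∎

*Proof of Theorem 2.* Let $\mathbb P_0$ and $\mathbb P_y$ be the laws of the whole interaction. The law $\mathbb P_0$ does not depend on $y$. So the chain rule, Lemma 4 and $N\ge\frac12\binom{d+k}d$ give
$$\mathbb E_y\mathrm{KL}(\mathbb P_0\|\mathbb P_y)\le\frac{3(d+1)T}{4900\,k^2N}\le\frac{12}{4900}<\frac1{32}.$$
By the inequalities of Pinsker and Jensen, $\mathbb E_y\mathrm{TV}(\mathbb P_0,\mathbb P_y)\le\frac18$.

Let $X_y=\frac1T\sum_t\Delta_y(p_t)\in[-1,1]$. By (8), $\mathbb E_y\mathbb E_{\mathbb P_0}X_y=0$, and hence $\mathbb E_y\mathbb E_{\mathbb P_y}X_y\le\frac14$. The regret under $\mathfrak I_y$ is at least $\eta T(\frac12-\mathbb E_{\mathbb P_y}X_y)$. Its average over $y$ is therefore at least $\eta T/4=T/(280k)$.

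For the second statement, take $k=\lceil d\,T^{1/(d+2)}\rceil$. Since $\binom{d+k}d\ge(k/d)^d$, the condition on $T$ holds, and the regret is at least $T^{(d+1)/(d+2)}/(560d)$. If $d>\log T$, apply this bound using only $\lceil\log T\rceil$ of the nonzero outcomes. This gives regret $\Omega(T/\log T)$. ∎

## C Proof of Theorem 3

### C.1 A polynomial surrogate

Let $\gamma=\epsilon/10$. There is a polynomial $h$ of degree $k=O(\log(1/\gamma)/(\kappa\gamma))$ that maps $[-2/\kappa,2/\kappa]$ into $[0,1]$ and satisfies, on that interval,
$$h(x)\le\gamma\ \text{ for }x\le-2\gamma,\qquad h(x)\ge1-\gamma\ \text{ for }x\ge-\gamma.$$
We recall the construction from [10]. Take the function that equals $\frac18$ up to $-2\gamma$, equals $\frac78$ from $-\gamma$ on, and is linear in between. By Jackson's theorem, a polynomial of degree $O(1/(\kappa\gamma))$ approximates it within $\frac18$. Compose this polynomial with $x\mapsto\Pr[\mathrm{Bin}(l,x)>l/2]$, where $l=O(\log(1/\gamma))$.

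For a productive type with $w\ne0$, put
$$\hat w=\frac w{w\cdot r},\qquad\hat c=\frac c{w\cdot r},\qquad x(p)=\hat w\cdot p-\hat c.$$
Then $\|\hat w\|_1\le1/\kappa$, $\hat c\in[0,1]$, $\hat w\cdot r=1$ and $\hat w\cdot\mathbf 1=0$. The agent works if $x(p)>0$ and shirks if $x(p)<0$. For $p\in[0,1]^m$ we have $|x(p)|\le2/\kappa$, and
$$|w\cdot(r-p)|\le2,\qquad w\cdot(r-p)=(w\cdot r)(1-\hat c-x(p))\ge-x(p)_+. \tag{9}$$
Define
$$\widetilde F_\theta(p)=F_{a_2}+h(x(p))\,w,\qquad\widetilde U(p,\theta)=\widetilde F_\theta(p)\cdot(r-p).$$
If $w=0$, set $\widetilde F_\theta=F_{a_2}$. The response then has no effect on the outcome, and both lemmas below hold for such types as well.

Let $\Pi\subseteq[0,1]^m$ be a $\kappa\gamma$-net in $\ell_\infty$ with $\log|\Pi|\le m\log(2/(\kappa\gamma))$.

**Lemma 5 (Sandwich).**

1. *For every $p^\star\in[0,1]^m$ there is $p\in\Pi$ such that $\widetilde U(p,\theta)\ge U(p^\star,\theta)-3\gamma$ for all productive $\theta$.*
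2. *For every $p\in[0,1]^m$, the contract $p^+=(1-2\gamma)p+4\gamma r$ lies in $[0,1]^m$, and $U(p^+,\theta)\ge\widetilde U(p,\theta)-4\gamma$ for all productive $\theta$.*

*Proof.* For the first claim, take $p\in\Pi$ with $\|p-p^\star\|_\infty\le\kappa\gamma$. Then $|x(p)-x(p^\star)|\le\gamma$, and
$$\widetilde U(p,\theta)-U(p^\star,\theta)\ge\big(h(x(p))-\mathbf 1\{\theta\text{ works at }p^\star\}\big)\,w\cdot(r-p)-\gamma.$$
If $\theta$ works at $p^\star$, then $h(x(p))\ge1-\gamma$, so the product is at least $-2\gamma$. Otherwise $x(p)\le\gamma$, and the product is at least $-\gamma$ by (9).

For the second claim, $r\in[0,1/2]^m$ gives $p^+\in[0,1]^m$ and $\|p^+-p\|_\infty\le2\gamma$. Hence
$$U(p^+,\theta)-\widetilde U(p,\theta)\ge\big(\mathbf 1\{\theta\text{ works at }p^+\}-h(x(p))\big)\,w\cdot(r-p)-2\gamma.$$
Since $x(p^+)\ge(1-2\gamma)x(p)+2\gamma$, the agent works at $p^+$ whenever $x(p)\ge-2\gamma$. By (9), the product is at least $-2\gamma$ in each of three cases.

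- If $x(p)\ge-\gamma$, the first factor lies in $[0,\gamma]$.
- If $-2\gamma\le x(p)<-\gamma$, both factors are nonnegative.
- If $x(p)<-2\gamma$, the first factor is at least $-\gamma$ and the second lies in $[0,2]$. ∎

### C.2 Estimating the surrogate

**Lemma 6 (Unbiased estimation).** *One round with a suitable random contract yields estimates $X(p)$, for all $p\in[0,1]^m$, such that $\mathbb EX(p)=\widetilde U(p,\theta)$ for every productive $\theta$, and*
$$|X(p)|\le W:=(k+2)(m+1)^{2k}(16k/\kappa)^k.$$

*Proof.* Let $\zeta=\kappa/(8k)$ and $\mathcal Z=\{\zeta j:j\in\mathbb Z_{\ge0}^m,\ \|j\|_1\le k\}$, so that $|\mathcal Z|\le(m+1)^k$. For $z\in\mathcal Z$ and $s\in[-\frac14,\frac54]$, the contract
$$\pi(z,s)=z+s\,r+\tfrac18\mathbf 1$$
lies in $[0,1]^m$. It satisfies $x(\pi(z,s))=x(z)+s$, where $-x(z)\in[-\frac18,\frac98]$.

Let $\sigma$ be the signed measure on $[-\frac14,\frac54]$ with density $h'(-s)$, an atom $h(-\frac54)$ at $\frac54$, and an atom $1-h(\frac14)$ at $-\frac14$. It has total mass $1$, and it gives mass $h(x(z))$ to the set $\{s>-x(z)\}$. Its total variation $\|\sigma\|$ is at most $k+2$, because $h$ has at most $k$ monotone pieces. There is no atom at the switching point $-x(z)$, so
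$$\int F_\theta(\pi(z,s))\,\sigma(ds)=\widetilde F_\theta(z)\qquad\text{for all }z\in\mathcal Z. \tag{10}$$

Every entry of $\widetilde F_\theta$ is a polynomial of total degree at most $k$. For any such polynomial $P$, Newton's interpolation formula gives
$$P(p)=\sum_{\|j\|_1\le k}\ \prod_i\binom{p_i/\zeta}{j_i}\ (\Delta_\zeta^jP)(0)=:\sum_{z\in\mathcal Z}\beta_z(p)P(z),$$
where $\Delta^j_\zeta$ is the mixed forward difference with step $\zeta$. For $p\in[0,1]^m$, each product of binomial coefficients has absolute value at most $\zeta^{-k}$, since $k\le1/\zeta$. Each difference has coefficients of total absolute value at most $2^k$. Hence $|\beta_z(p)|\le|\mathcal Z|(2/\zeta)^k$.

Draw $z$ uniformly from $\mathcal Z$ and $s$ from $|\sigma|/\|\sigma\|$. Post $\pi(z,s)$, observe $\omega$, and set
$$X(p)=|\mathcal Z|\,\|\sigma\|\,\frac{d\sigma}{d|\sigma|}(s)\,\beta_z(p)\,(r_\omega-p_\omega).$$
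The bound on $|X(p)|$ follows from the estimates above. Unbiasedness follows from (10) and the interpolation formula. ∎

### C.3 Combining the results

**Upper bound.** Run exponential weights over $\Pi$. In each round, with probability $\gamma$, use Lemma 6 and give the gain $X(p)/\gamma$ to each $p\in\Pi$. Otherwise, draw $p$ from the current weights, post $p^+$, and give every element of $\Pi$ gain zero.

The gains are bounded by $W/\gamma$ in absolute value, and their conditional means are $\widetilde U(p,\theta_t)$. So the expected regret of the weights with respect to $\widetilde U$ is $O\big((W/\gamma)\sqrt{T\log|\Pi|}\big)$. Exploration costs at most $2\gamma$ per round, and Lemma 5 costs $7\gamma$ per round. The regret is therefore at most
$$9\gamma T+O\big((W/\gamma)\sqrt{T\log|\Pi|}\big).$$
This is at most $\epsilon T$ once $T\ge(m/(\kappa\epsilon))^{O(k)}$.

**Lower bound.** Take the populations of Theorem 2 with $d=m-1$, and halve all rewards and costs. Every type then has $w\cdot r=\frac12$, $\|w\|_1=2$ and $c\le\frac38$, so it is $\frac14$-productive. A contract $p$ in the new population acts as $2p$ does in the old one, with half the utility.

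Theorem 2 allows arbitrarily large payments. So the regret is at least $T/(560k')$ whenever $T\le(d/k')^{k'}/d$, for any integer $k'\ge1$. Choose $k'=\lfloor1/(600\epsilon)\rfloor$, so that this regret exceeds $\epsilon T$. For $m\ge\epsilon^{-2}$ we have $d/k'\ge\sqrt m$. Hence the bound applies to all $T\le m^{k'/2-1}$, which is $m^{\Omega(1/\epsilon)}$ for small $\epsilon$. ∎

## D Proof of Theorem 4

Let $e_0,\dots,e_D$ be the point masses on the outcomes, and let $u$ be the uniform distribution on $\{1,\dots,D\}$. Let $v\in\{-1,1\}^D$ have sum zero, and set $v_0=0$. For $1\le i\le D$, define the distributions
$$F_i^+=\frac{e_i+u}2-\frac{v_iv}{4D},\qquad F_i^-=\frac{e_0+u}2+\frac{v_iv}{4D},\qquad F_*^\pm=u\pm\frac v{4D}.$$
Write $w_j=F_j^+-F_j^-$ for $j\in\{1,\dots,D,*\}$.

**An auxiliary population.** Draw $i$ uniformly from $\{1,\dots,D\}$.

- With probability $\frac{27}{59}$, working gives $e_i$ at cost $\frac12$, and shirking gives $e_0$.
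- Otherwise set $j=i$ or $j=*$, each with overall probability $\frac{16}{59}$, and draw a uniform sign $\sigma$. Working gives $F_j^\sigma$ at a cost uniform on $[0,1]$, and shirking gives $F_j^{-\sigma}$.

For $p\in[0,1]^m$, put $z_i=p_i-p_0$ and
$$y(p)=\frac{v\cdot p}D=\frac1D\sum_iv_iz_i\in[-\tfrac12,\tfrac12].$$
Then $w_i\cdot p=(z_i-v_iy)/2$ and $w_*\cdot p=y/2$, and both lie in $[-1,1]$. Averaging over the sign and the cost, an agent with index $j$ has outcome law
$$\tfrac12(F_j^++F_j^-)+\tfrac12(w_j\cdot p)\,w_j.$$
Expanding and using $\sum_iv_i=0$ gives
$$\frac1D\sum_i(w_i\cdot p)\,w_i+(w_*\cdot p)\,w_*=\frac1{4D}\sum_iz_i(e_i-e_0).$$
So the outcome law of the auxiliary population does not depend on $v$. Outcome $i\ge1$ has probability $G(z_i)/D$, where now
$$G(z)=\frac{28+2z+27\cdot\mathbf 1\{z\ge1/2\}}{59}.$$
At $z_i=\frac12$ the tie is broken toward work, which the principal prefers.

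The expected utility is
$$U_0(p)=\frac1D\sum_i\big[(1-z_i)G(z_i)-p_0\big].$$
On $[0,1]$, the function $(1-z)G(z)$ has maximum $\frac{28}{59}$, attained at $z=0$ and $z=\frac12$. If $z_i<0$, then $p_0\ge-z_i$, so the bracket is at most $G(z_i)+z_i(1-G(z_i))\le\frac{28}{59}$. Hence $U_0\le\frac{28}{59}$ everywhere.

**The hard population.** Obtain $\mathfrak I_v$ by one change: when $(j,\sigma)=(*,+)$, raise every cost above $\frac1{16}$ to $1$. This changes the outcome law by
$$-\frac8{59}\Big(\frac y2-\frac1{16}\Big)_+w_*.$$
Since $w_*\cdot(r-p)=-y/2$, the expected utility becomes
$$U_0(p)+\frac2{59}\,y\,\big(y-\tfrac18\big)_+.$$
The contract with $p_0=0$ and $p_i=(1+v_i)/4$ has $y=\frac14$ and utility $\frac{28}{59}+\frac1{944}$. Every contract with $y\le\frac18$ is therefore at least $\frac1{944}$ suboptimal, and its outcome law is that of the auxiliary population.

**Conclusion.** Draw $v$ uniformly among the sign vectors with sum zero. For fixed $p$, the value $y(p)$ is the mean of a uniformly random half of $p_1,\dots,p_D$, minus the mean of all of them. Hoeffding's inequality for sampling without replacement [14] gives $\Pr[y(p)>\frac18]\le e^{-D/64}$.

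Run the algorithm against the auxiliary outcome law. Its contracts are independent of $v$, so with probability at least $1-Te^{-D/64}\ge\frac12$ they all have $y\le\frac18$. Couple this run with the run against $\mathfrak I_v$ so that the two agree until a contract with $y>\frac18$ is posted. On the event above, every round has suboptimality at least $\frac1{944}$. Off that event, suboptimality is still nonnegative. The regret averaged over $v$ is thus at least $T/1888\ge T/2000$.

Finally, $\mathfrak I_v$ has at most $3D+2<3m$ distinct pairs $(F_{a_1},F_{a_2})$, with cost distributions of the stated form. ∎
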